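\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Degenerations of finite subgroups of the Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limits of families of conjugate finite subgroups of a Cremona group. In the plane, a transformation of finite order is linearisable if and only if its conjugacy class is closed. In space, it is a limit of linearisable transformations of the same order if and only if it is conjugate to a transformation of the plane. In any dimension, it becomes such a limit once two variables are added.

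For every finite group, we determine all degenerations that occur after adding variables: one action is a limit of conjugates of another exactly when it admits an equivariant rational map to a smooth projective model of the other. We also prove that every finite Cremona group in characteristic $p$ is, after adding variables, the reduction of a linearisable group in characteristic zero.
\end{abstract}

\section{Introduction}
\subsection{The question and the main results}
Varieties are irreducible, and are complex unless another field is named. The letter $G$ denotes a finite group. An \emph{action of rank $n$} is an injective homomorphism $\alpha\colon G\to\Bir(\PP^n)$. It is \emph{linear} if its image lies in $\GL(n,\C)$, and \emph{linearisable} if it is conjugate to a linear action. For $N\ge n$, we write $\alpha^{[N]}$ for the action $\alpha\times\id$ on $\A^n\times\A^{N-n}$. An element of finite order is regarded as an action of a cyclic group.

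Blanc \cite[Theorem 1]{Bl} proved that an element of finite order of $\Bir(\PP^2)$ is linearisable exactly when it has the following property:
\begin{center}
$(F)$\quad the curves fixed pointwise by its non-trivial powers are all rational.
\end{center}
We ask how the linearisable actions lie among all actions, in any rank.

\begin{defi}
An action $\beta$ of rank $N$ is a \emph{degeneration} of an action $\alpha$ of rank $N$ if there are a smooth curve $T$, a point $0\in T$ and a birational map $h$ of $\PP^N\times T$ over $T$ with the following property. For each $g\in G$, the map $h\alpha(g)h^{-1}$ sends the fibre $\PP^N\times\{0\}$ birationally to itself and induces $\beta(g)$ on it.
\end{defi}

Thus $\beta=\lim_{t\to0}h_t\alpha h_t^{-1}$, where $h_t$ need not have a limit. We give $\Bir(\PP^N)$ its Zariski topology, in which a set is closed if its preimage in the base of every algebraic family of birational maps is closed (see \cite{BF}). The degenerations of an element belong to the closure of its conjugacy class.

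\begin{theo}\label{T1}
Let $g\in\Bir(\PP^2)$ have finite order. The following are equivalent:
\begin{itemize}
\item $g$ is linearisable.
\item The conjugacy class of $g$ is closed.
\item Every degeneration of $g$ is conjugate to $g$.
\end{itemize}
\end{theo}

In space the linear class is no longer closed in general, and its degenerations are precisely the transformations of the plane.

\begin{theo}\label{T2}
Let $g\in\Bir(\PP^3)$ have finite order. The following are equivalent:
\begin{itemize}
\item $g$ is a degeneration of a linear map of the same order.
\item $g$ is conjugate to $f\times\id$ for some $f\in\Bir(\PP^2)$.
\end{itemize}
\end{theo}

\begin{theo}\label{T3}
Suppose that $G$ has a faithful representation of dimension $r\ge1$. For every action $\beta$ of rank $n$, the action $\beta^{[n+r+1]}$ is a degeneration of a linear action. In particular, every element of finite order of $\Bir(\PP^n)$ is a degeneration of a linear map in $\Bir(\PP^{n+2})$.
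\end{theo}

For cyclic groups this is within one variable of a necessary condition. Indeed, a degeneration of a linear map of finite order in rank $N\ge2$ always splits off a line on which it acts trivially (Proposition~\ref{split} and Remark~\ref{basic}).

\subsection{An example}
Let $p$ be a polynomial of degree at least $3$ with simple roots, and consider the involutions
$$\sigma_t\colon(x,y,z)\dashrightarrow\Bigl(x,\ \frac{p(x)+tz}{y},\ z\Bigr).$$
For $t\neq0$ we may use $y'=(p(x)+tz)/y$ as a coordinate in place of $z$, and $\sigma_t$ then exchanges $y$ and $y'$. The limit $\sigma_0$ comes from an involution of the plane which fixes the curve $y^2=p(x)$. By Bogomolov and Prokhorov \cite{BP}, $\sigma_0^{[N]}$ is not linearisable for any $N$. So the class of linear involutions is not closed in any rank $N\ge3$.

\subsection{Degenerations of arbitrary actions}
A \emph{model} of an action is a smooth projective $G$-variety which is equivariantly birational to it. Models exist by equivariant resolution of singularities. When variables may be added, we can describe the degenerations of every action of every finite group.

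\begin{theo}\label{T4}
Let $\alpha,\beta$ be actions of $G$ of ranks $m,n$, with models $X,Z$. Let $r\ge1$ be the dimension of a faithful representation of $G$. The following are equivalent:
\begin{enumerate}
\item $\beta^{[N]}$ is a degeneration of $\alpha^{[N]}$ for some $N$.
\item $\beta^{[N]}$ is a degeneration of $\alpha^{[N]}$ for every $N\ge2(m+n+r+1)$.
\item There is a $G$-equivariant rational map $Z\dashrightarrow X$, not necessarily dominant.
\end{enumerate}
\end{theo}

We then call $\beta$ a \emph{stable degeneration} of $\alpha$. Condition 3 says that the twist of $X$ by the extension $\C(Z)/\C(Z)^G$ has a rational point (see \cite{DR} for this language). In particular, any two elements of the same finite order are stable degenerations of one another (Corollary~\ref{cor}).

\subsection{The method and a further result}
Our degenerations are deformations to the normal bundle of an invariant subvariety. The difficulty is to keep such a deformation inside the Cremona group. This requires one system of birational coordinates which works on the general and the special fibre together. For Theorems~\ref{T2} and~\ref{T3} we obtain it by straightening the subvariety. For Theorem~\ref{T4} we show that such coordinates always exist once the dimension is doubled (Proposition~\ref{newton}). The latter argument also works in mixed characteristic.

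\begin{theo}\label{T5}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $K$ be the fraction field of its ring of Witt vectors. Let $G\subset\Bir(\PP^n_k)$ be a finite group, whose order may be divisible by $p$, and put $N=2(n+|G|+1)$. Then $G\times\id\subset\Bir(\PP^N_k)$ is the reduction modulo $p$ of an action of $G$ on $\PP^N_K$ which is birationally conjugate to an action by permutations of the coordinates.
\end{theo}

\subsection{Relation to earlier work}
The linearisable finite subgroups of $\Bir(\PP^2)$ were determined by Pinardin, Sarikyan and Yasinsky \cite{PSY}; see \cite{CTZ} for conjugacy on del Pezzo surfaces. For minimal surfaces with $K^2\le4$, Prokhorov \cite{Pr} reduced stable linearisation to a quartic del Pezzo surface and a series of binary dihedral groups on conic bundles. Tschinkel and Zhang \cite{TZ} settled the quartic surface. We do not settle the remaining series: our theorems concern limits of conjugates, and not conjugacy itself. Also, Theorems~\ref{T2} and~\ref{T4} describe limits along curves, and we do not claim that these fill the Zariski closure.

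Kresch and Tschinkel \cite{KT} proved that equivariant birational type specialises in smooth proper families. By Theorem~\ref{T3}, families inside the Cremona groups behave in the opposite way.

Theorem~\ref{T1} is a birational analogue of a theorem of Furter and Maubach \cite{FM} on polynomial automorphisms of the plane. The degeneration of a map to its derivative is used in \cite{Bl2}. Lemma~\ref{ruled} is an equivariant form of Abhyankar's ruledness theorem \cite{Ab}, and Lemma~\ref{MP} is a case of a theorem of Mella and Polastri \cite{MP}. Proposition~\ref{newton} is modelled on Asanuma's stable triviality of affine fibrations \cite{As1}, and is related to Mella's theorem on cones \cite{Me}. Asanuma \cite{As2} also used deformation to the normal cone to construct actions on affine spaces.

\section{Some facts about valuations and vector bundles}
Let $\OO$ be a discrete valuation ring with uniformiser $t$, fraction field $K$ and residue field $k$. If $x=(x_1,\dots,x_N)$ are independent variables, the \emph{Gauss valuation} of $K(x)$ in the coordinates $x$ is the valuation with ring $\OO[x]_{(t)}$. Its residue field is $k(x)$.

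Take $\OO=\OO_{T,0}$. The choice of $h$ is the choice of $N$ generators of the field $K(\PP^N)$ over $K$. So $\beta$ is a degeneration of $\alpha$ if and only if, for some $(T,0)$ and some such generators, the Gauss valuation is invariant by $\alpha$ and the action on its residue field is $\beta$. This relation depends only on the conjugacy classes of $\alpha$ and $\beta$.

\begin{rema}\label{basic}
We use three standard facts.
\begin{enumerate}
\item In characteristic zero, the action on the residue field is automatically faithful. Indeed, let $R$ be the valuation ring. An element acting trivially on $R/tR$ acts trivially on every $t^iR/t^{i+1}R$, and having finite order it acts trivially on $R$.
\item For $N\ge2$, every linear map of order $m$ is conjugate by a monomial map to $(x_1,\dots,x_N)\mapsto(e^{2\pi i/m}x_1,x_2,\dots,x_N)$. This holds because $\GL(N,\mathbb Z)$ is transitive on the elements of order $m$ of $(\mathbb Z/m\mathbb Z)^N$.
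\item An automorphism of a smooth projective rational variety has a fixed point, by the holomorphic Lefschetz formula.
\end{enumerate}
\end{rema}

\begin{lemm}\label{noname}
Let $G$ act on a field $F$, and semi-linearly on a finite-dimensional $F$-vector space $M$.
\begin{enumerate}
\item If the action on $F$ is faithful, $M$ has a basis of invariant vectors.
\item If $G$ is Abelian and fixes a subfield $\C\subset F$, then $M$ has a basis of eigenvectors of $G$.
\end{enumerate}
In both cases the basis may be chosen to contain a given non-zero invariant vector.
\end{lemm}
\begin{proof}
The first assertion is Galois descent for vector spaces. In the second case, the complex representation $M$ is the sum of its eigenspaces. The last assertion follows from the exchange lemma.
\end{proof}

In particular, if $G$ acts faithfully on $Z$, every $G$-vector bundle of rank $c$ on $Z$ is equivariantly birational to $Z\times\A^c$, with trivial action on $\A^c$. This is the \emph{no-name lemma}.

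\begin{lemm}\label{embed}
Let $G$ act faithfully on a variety $Z$ of dimension $n$ over an algebraically closed field $k$, and let $V$ be a faithful representation. Give $\A^{n+1}$ the trivial action. There is an equivariant rational map $Z\dashrightarrow V\times\A^{n+1}$ which is birational onto its image.
\end{lemm}
\begin{proof}
By Lemma~\ref{noname}, there are equivariant rational maps $Z\dashrightarrow V$ whose values at a general point form a basis of $V$. Some linear combination $\psi$ of them therefore takes a value with trivial stabiliser. Choose $n+1$ generators of $k(Z)^G$. Together with the coordinates of $\psi$, they generate a field between $k(Z)^G$ and $k(Z)$ on which $G$ acts faithfully. By Galois theory this field is $k(Z)$.
\end{proof}

\section{Degenerations of diagonal actions}
Let $X$ be a smooth projective $G$-variety; in this section the action need not be faithful. A valuation $v$ of $\C(X\times T)$ is \emph{admissible} if it is divisorial, $G$-invariant, and restricts on $\C(T)$ to the order at $0$. In particular $v(t)=1$. Its residue field is the function field of a $G$-variety $E_v$ of the same dimension as $X$. The Gauss valuation of a degeneration is admissible.

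\begin{lemm}\label{ruled}
Let $v$ be an admissible valuation, other than the order along $X\times\{0\}$. There are a smooth $G$-variety $\mathcal X$, an equivariant morphism $\mathcal X\to X\times T$ which is an isomorphism over $T\setminus\{0\}$, and a smooth invariant subvariety $W\subset\mathcal X$ of codimension at least $2$, such that $v$ is the order of vanishing along $W$. Hence $E_v$ is equivariantly birational to the projectivised normal bundle of $W$.
\end{lemm}
\begin{proof}
The centre of $v$ is invariant and lies over $0$. Remove its singular locus from the ambient variety, blow up what remains of it, and repeat. Each step is equivariant and produces a smooth variety. By Zariski's lemma \cite[Lemma 2.45]{KM}, the centre is a divisor after finitely many steps. Let $W$ be the last centre blown up.
\end{proof}

\begin{prop}\label{split}
Let an Abelian group $G$ act diagonally on $X=\PP^N$, and let $v$ be admissible. Then $E_v$ is equivariantly birational to one of the following:
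\begin{itemize}
\item $\A^N$ with a diagonal action;
\item a product $W'\times\A^1$, where $W'$ is a $G$-variety and $G$ acts trivially on $\A^1$.
\end{itemize}
\end{prop}
\begin{proof}
We argue by induction on $N$. If $v$ is the order along the fibre, which is always so when $N=0$, we are in the first case.

Otherwise take $W\subset\mathcal X$ as in Lemma~\ref{ruled}, and let $\mathfrak m$ be the maximal ideal at the generic point of $W$. Since $v(t)=1$, we have $t\notin\mathfrak m^2$. By Lemma~\ref{noname}, the space $\mathfrak m/\mathfrak m^2$ has a basis $t,u_1,\dots,u_c$, where $c\ge1$ and $G$ acts on $u_i$ by a character $\chi_i$. The residue field of $v$ is $\C(W)(u_1/t,\dots,u_c/t)$. So $E_v$ is birational to $W\times\A^c$, with the characters $\chi_i$ on the second factor.

Let $H$ be the kernel of the action of $G$ on $W$.

\emph{Suppose that some $\chi_i$ is trivial on $H$.} As $G/H$ acts faithfully on $W$, some non-zero function on $W$ has character $\chi_i$. Dividing $u_i$ by this function, we obtain an invariant coordinate, and we are in the second case.

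\emph{Suppose that no $\chi_i$ is trivial on $H$.} The fixed locus of $H$ in $\mathcal X$ is smooth. Let $\mathcal W$ be its component containing $W$; it is $G$-invariant. The $H$-invariant part of $\mathfrak m/\mathfrak m^2$ is spanned by $t$. Hence $W$ is a divisor in $\mathcal W$, along which $t$ vanishes to order one. In particular $\mathcal W$ dominates $T$. Over $T\setminus\{0\}$ it is thus equal to $\Lambda\times(T\setminus\{0\})$, where $\Lambda$ is a component of the fixed locus of $H$ in $\PP^N$.

Now $\Lambda$ is a linear subspace of dimension $N-c<N$, on which $G$ acts diagonally. The order along $W\subset\mathcal W$ is an admissible valuation of $\Lambda\times T$. By induction $W$ is of one of the two kinds, and so is $W\times\A^c$.
\end{proof}

\section{Invariant subvarieties which can be straightened}
\begin{defi}
A subvariety $Z$ of an $N$-dimensional variety $Y$ is \emph{straight} if some birational map $Y\dashrightarrow\A^N$ is an isomorphism at the generic point of $Z$ and sends $Z$ onto a linear subspace. This map is not required to be equivariant.
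\end{defi}

\begin{lemm}\label{cone}
Let $G$ act on $Y$, and let $Z\subset Y$ be a straight invariant subvariety of codimension $c$ on which $G$ acts faithfully. Then the action on $Z\times\A^c$, trivial on $\A^c$, is a degeneration of the action on $Y$.
\end{lemm}
\begin{proof}
Take $T=\A^1$, and let $v$ be the order along $Z\times\{0\}\subset Y\times T$. This valuation is $G$-invariant. Choose birational coordinates $(z,u)$ on $Y$ in which $Z$ is given by $u_1=\dots=u_c=0$. Then $v$ is the Gauss valuation in the coordinates $(z,u/t)$. Its residue field is the function field of the normal bundle of $Z$ in $Y$, and the no-name lemma gives the result.
\end{proof}

\begin{lemm}\label{MP}
A rational subvariety $Z\subset\A^N$ of dimension $n\le N-2$ is straight.
\end{lemm}
\begin{proof}
Write $\C(Z)=\C(z_1,\dots,z_n)$. We use linear changes of coordinates, and substitutions $x_i\mapsto x_i+f$, where $f$ is a rational function of the other coordinates which is regular at the generic point of $Z$. All of these are isomorphisms at that point.

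Suppose that $x_i|_Z=z_i$ for $i\le j$, where $0\le j<n$. Reorder the other coordinates so that $x_1,\dots,x_n$ restrict to a transcendence basis of $\C(Z)$. By the primitive element theorem, after a linear change of $x_{n+1},\dots,x_N$ the restrictions of $x_1,\dots,x_{n+1}$ generate $\C(Z)$. Since $N>n+1$, a substitution as above makes $x_N$ restrict to $z_{j+1}$. We then exchange $x_N$ and $x_{j+1}$.

After $n$ steps, $x_1,\dots,x_n$ generate $\C(Z)$. Further substitutions make all the remaining coordinates vanish on $Z$.
\end{proof}

For divisors we use the following criterion.

\begin{lemm}\label{lines}
Let $D\subset Y$ be a rational divisor, not contained in the singular locus. Let $\pi\colon Y\dashrightarrow B$ be a rational map whose generic fibre is a line and whose restriction to $D$ is birational. Then $D$ is straight.
\end{lemm}
\begin{proof}
The divisor $D$ is a rational point of the generic fibre. Hence $\C(Y)=\C(B)(u)$ for a coordinate $u$ vanishing at this point. The variety $B$ is rational, being birational to $D$.
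\end{proof}

\section{Conic bundles and del Pezzo surfaces in threefolds}
\begin{prop}\label{surf}
Let $G$ be a cyclic group of automorphisms of a smooth projective rational surface $S$. Suppose that $G$ preserves a conic bundle structure, or that $S$ is a del Pezzo surface of degree at most $4$. Then $S$ is a straight invariant divisor in a threefold $Y$ on which the action of $G$ is linearisable.
\end{prop}
\begin{proof}
\emph{Conic bundles.} The relative anticanonical system embeds $S$ in the projectivisation $Y$ of a $G$-vector bundle of rank $3$ on $\PP^1$. By Lemma~\ref{noname}, $Y$ is equivariantly birational to $\PP^1\times\A^2$ with a diagonal action on $\A^2$. Since $G$ is cyclic, its action on $\PP^1$ is diagonalisable too. By Tsen's theorem the generic conic has a rational point. The projection of the generic plane from this point satisfies the hypothesis of Lemma~\ref{lines}.

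\emph{Degree $4$.} The surface is the base locus of an invariant pencil of irreducible quadrics in $\PP^4$. Let $Y$ be an invariant member. It is smooth along $S$, because $S$ is a smooth complete intersection. Projection from a fixed point of $G$ on $S$ is an equivariant birational map $Y\dashrightarrow\PP^3$, which linearises the action. Projection from a line of $S$ gives a map $Y\dashrightarrow\PP^2$ whose general fibres are lines and which is birational on $S$. So Lemma~\ref{lines} applies.

In degrees $3$, $2$ and $1$, the anticanonical ring embeds $S$ as a hypersurface in $Y=\PP^3$, $\PP(1,1,1,2)$ and $\PP(1,1,2,3)$ respectively. We may choose the generators of this ring to be eigenvectors. The action on $Y$ is then diagonal, and is linear on the chart where a coordinate of weight one is non-zero. It remains to straighten $S$, and for this we may use any coordinates.

\emph{Degree $3$.} Let $\ell_1,\ell_2$ be skew lines of $S$. A general point of $\PP^3$ lies on exactly one line meeting both, and this line meets $S$ in one further point. Apply Lemma~\ref{lines} to the resulting map $\PP^3\dashrightarrow\ell_1\times\ell_2$.

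\emph{Degree $2$.} Let $x_0=0$ be a bitangent of the branch quartic. The equation of $S$ is $w^2=Q^2+x_0C$, where $Q,C$ are forms of degrees $2,3$ in $x_0,x_1,x_2$. The substitution $w=Q+x_0u$ is a birational map between $Y$ and $\PP^3$, and an isomorphism where $x_0\ne0$. It sends $S$ to
$$x_0u^2+2Qu=C.$$
This is the smooth cubic surface obtained by contracting the $(-1)$-curve $x_0=w+Q=0$, so we are in the previous case.

\emph{Degree $1$.} Let $s_0,s_1,x,y$ have weights $1,1,2,3$. A $(-1)$-curve is given by $x=b$, $y=a$, for binary forms $b,a$ of degrees $2,3$. After translating $x$ by $b$, the equation of $S$ reads $y^2=a^2+x(x^2+px+q)$, where $p,q$ are binary forms of degrees $2,4$. The substitution $y=a+xu$ is a birational map between $Y$ and $\PP(1,1,1,2)$, and an isomorphism where $x\neq0$. It sends $S$ to
$$xu^2+2au=x^2+px+q.$$
This is the del Pezzo surface of degree $2$ obtained by contracting the curve $x=y+a=0$, so we are again in the previous case.
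\end{proof}

\section{Stable triviality of families of rational varieties}
In this section $\OO$ is any discrete valuation ring, with $t,K,k$ as before.

\begin{prop}\label{newton}
Let $R$ be the local ring of a smooth $\OO$-scheme of relative dimension $d$ at a generic point of its special fibre. Suppose that
$$\mathrm{Frac}(R)=K(x_1,\dots,x_d),\qquad R/tR=k(\bar z_1,\dots,\bar z_d).$$
Put $R'=R[y_1,\dots,y_d]_{(t)}$. Then there are $w,u\in(R')^d$, reducing modulo $t$ to $\bar z$ and $y$, such that $\mathrm{Frac}(R')=K(w,u)$. The ring $R'$ is the ring of the Gauss valuation in the coordinates $(w,u)$.
\end{prop}
\begin{proof}
Multiplying the $x_i$ by a power of $t$, we assume that they lie in $R$. Lift $\bar z$ to $z\in R^d$. By Nakayama's lemma, the $dz_j$ form a basis of the free module $\Omega_{R/\OO}$. The matrix $J=(\partial x_i/\partial z_j)$ therefore has entries in $R$. Its determinant is non-zero, because the $dx_i$ form a basis over the fraction field. Let $\delta$ be the valuation of $\det J$, and fix an integer $a>\delta$.

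Let $\Sigma=\OO[Z_1,\dots,Z_d]_{(t)}$. The homomorphism $\Sigma\to R$ given by $Z\mapsto z$ is surjective modulo $t$, hence modulo every power of $t$. Choose $\xi\in\Sigma^d$ such that
$$x\equiv\xi(z)\pmod{t^{2a}}.$$
Let $\xi'$ be the Jacobian matrix of $\xi$. Differentiating gives $J\equiv\xi'(z)\pmod{t^{2a}}$.

Put $w=z+t^ay$. Since $w\equiv z\pmod t$, the elements of $\Sigma$ can be evaluated at $w$, with values in $R'$. We have $\xi'(w)\equiv J\pmod{t^a}$. So $\det\xi'(w)$ has valuation $\delta$, and $t^\delta\xi'(w)^{-1}$ has entries in $R'$. Taylor's formula gives
$$\xi(w)-x\equiv t^a\xi'(z)y\equiv t^a\xi'(w)y\pmod{t^{2a}}.$$
Consequently
$$u:=t^{-a}\,\xi'(w)^{-1}\bigl(\xi(w)-x\bigr)\equiv y\pmod{t^{a-\delta}}.$$

The field $K(w,u)$ contains $x=\xi(w)-t^a\xi'(w)u$. It thus contains $\mathrm{Frac}(R)$, hence $z$, and hence $y=t^{-a}(w-z)$. So it is equal to $\mathrm{Frac}(R')$. The reductions of $w,u$ are algebraically independent over $k$, which proves the last assertion.
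\end{proof}

\begin{coro}\label{general}
Suppose that $k$ is algebraically closed. Let $G$ act over $\OO$ on an integral smooth $\OO$-scheme $\mathcal Y$, whose generic fibre is $K$-rational of dimension $d$. Let $Z\subset\mathcal Y_k$ be an invariant rational subvariety of dimension $n$ on which $G$ acts faithfully. Then $\mathcal Y_K\times\A^d$ has birational coordinates whose Gauss valuation is $G$-invariant, and whose residue field is $G$-isomorphic to $k(Z\times\A^{2d-n})$. Here $G$ acts trivially on the affine spaces.
\end{coro}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\mathcal Y$ at the generic point of $Z$, and let $R$ be the ring of the valuation given by the order along $Z$. It is $G$-invariant. Since $\mathcal Y_k$ is smooth, $t\notin\mathfrak m^2$, so $t$ is a uniformiser of $R$. Thus $R$ is the local ring of a reduced component of the special fibre of the blow-up of $Z$. As $k$ is perfect, this blow-up is smooth over $\OO$ at the generic point of that component.

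By Lemma~\ref{noname}, $\mathfrak m/\mathfrak m^2$ has an invariant basis containing $t$. Hence $R/tR$ is generated over $k(Z)$ by $d-n$ invariant independent variables, and in particular is rational over $k$. Apply Proposition~\ref{newton}, and let $G$ fix the variables $y_i$.
\end{proof}

\section{Proofs of the theorems}
\begin{proof}[Proof of Theorem~\ref{T1}]
The second condition implies the third, since degenerations lie in the closure of the class.

Assume the third condition. Let $S$ be a model of $g$, and let $P\in S$ be a fixed point. The surface $S$ is obtained from $\PP^2$ or a Hirzebruch surface by blowing up points. So $P$ has a neighbourhood isomorphic to an open subset of $\A^2$, with coordinates $x$ centred at $P$. The maps $t^{-1}g(tx)$ degenerate to the derivative of $g$ at $P$. Hence $g$ is linearisable.

It remains to show that the class $L$ of linearisable elements of order $m$ is closed. We first note that their degenerations lie in $L$. By Proposition~\ref{split}, such a degeneration is conjugate to a diagonal map, or to $f\times\id$ on $W'\times\A^1$. In the latter case the curve $W'$ is rational by L\"uroth's theorem, and $f$ is diagonalisable. The order is still $m$ by Remark~\ref{basic}.

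Let $(g_a)_{a\in A}$ be an algebraic family, with $A$ irreducible, such that $g_a\in L$ for a dense set of points $a$. We must show that every $g_a$ lies in $L$. The generic member has order $m$. Choose a smooth projective model for it over $\C(A)$ and spread it out. We obtain a smooth projective family of models of the $g_a$ over a dense open subset $U\subset A$. The fixed loci of the powers of the automorphism are smooth and proper over $U$. Since $(F)$ holds on one fibre, it holds on all geometric fibres over $U$.

Given $a\in A$, choose a smooth pointed curve $(T,0)\to(A,a)$ whose image meets $U$. The generic member over $T$ satisfies $(F)$. The field $\overline{\C(T)}$ is isomorphic to $\C$, so by Blanc's theorem this member is conjugate over $\overline{\C(T)}$ to a diagonal map of order $m$. After replacing $T$ by a finite cover, we see that $g_a$ is a degeneration of a linear map. Thus $g_a\in L$.
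\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose that $g$ is a degeneration of a linear map. By Proposition~\ref{split} and Remark~\ref{basic}, it is conjugate to $f\times\id$ on a product $W'\times\A^1$. The surface $W'$ is unirational, hence rational by Castelnuovo's theorem.

Conversely, let $f\in\Bir(\PP^2)$ have finite order. By the theorem of Manin and Iskovskikh (see \cite{DI}), $f$ has a model $S$ which is a del Pezzo surface or carries an invariant conic bundle. If $S$ is a del Pezzo surface of degree at least $5$, then $f$ is linearisable \cite[Section 9 and Theorem 1]{Bl}, and there is nothing to prove. In the other cases, Proposition~\ref{surf} and Lemma~\ref{cone} show that $f\times\id$ is a degeneration of a linear map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Lemma~\ref{embed} realises $\beta$ on an invariant rational subvariety of codimension $r+1\ge2$ in the representation $V\times\A^{n+1}$. This subvariety is straight by Lemma~\ref{MP}, and Lemma~\ref{cone} applies.
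\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The implication $2\Rightarrow1$ is clear.

$1\Rightarrow3$: Let $R$ be the ring of the invariant Gauss valuation. Its fraction field, with the action $\alpha^{[N]}$, contains $\C(X)$ equivariantly. Since $X$ is projective, this inclusion extends to a morphism $\mathrm{Spec}\,R\to X$. The extension is unique, and hence equivariant. Its restriction to the closed point is an equivariant rational map $Z\times\A^{N-n}\dashrightarrow X$. Restrict this map to $Z\times\{b\}$ for a general point $b$.

$3\Rightarrow2$: Let $Y=X\times V\times\A^{n+1}$, of dimension $d=m+r+n+1$. By the no-name lemma, the action on $Y$ is conjugate to $\alpha^{[d]}$. The given map $Z\dashrightarrow X$ and the map of Lemma~\ref{embed} together send $Z$ birationally onto an invariant subvariety of $Y$. Apply Corollary~\ref{general} to the constant family with fibre $Y$ over $\OO=\C[t]_{(t)}$. It shows that $\beta^{[2d]}$ is a degeneration of $\alpha^{[2d]}$. For larger $N$, add invariant variables.
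\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $\OO$ be the ring of Witt vectors, with $t=p$, and let $V$ be the regular representation of $G$ over $\OO$. Lemma~\ref{embed} realises the given action on an invariant subvariety of the special fibre of $\mathcal Y=V\times\A^{n+1}$. Apply Corollary~\ref{general} with $d=|G|+n+1$. The coordinates $\bar z$ in Proposition~\ref{newton} can be prescribed, so the reduction may be taken to be exactly $G\times\id$.
\end{proof}

\begin{coro}\label{cor}
Let $\alpha$ be an action of $G$, with model $X$.
\begin{enumerate}
\item If $G$ is cyclic, every action of $G$ is a stable degeneration of $\alpha$.
\item If $G$ is Abelian, this conclusion holds if and only if $G$ fixes a point of $X$.
\item If $G\subset\PGL(2,\C)$, its action on $\PP^1$ is a stable degeneration of $\alpha$.
\end{enumerate}
\end{coro}
\begin{proof}
A fixed point of $X$ gives a constant equivariant map from any $Z$. This proves the first assertion and one half of the second. Conversely, if a linear action on $V$ is a stable degeneration of $\alpha$, there is an equivariant map $V\dashrightarrow X$. For an Abelian group, a smooth fixed point of the source of such a map forces a fixed point in a proper target \cite[Proposition A.2]{KS}.

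For the third assertion, the fibration $(X\times\PP^1)/G\to\PP^1/G$ has rationally connected general fibre. It therefore has a section \cite{GHS}, which gives an equivariant map $\PP^1\to X$.
\end{proof}

\section{Non-cyclic groups in the plane}
We finish by locating two groups of \cite{Bl}. The first shows why Theorem~\ref{T1} is stated for cyclic groups.

\begin{prop}
Every degeneration of a linear action of rank $2$ of a finite Abelian group is linearisable, with one exception up to conjugation. The exception is the group $(x,y)\mapsto(\pm x^{\pm1},y)$, which is a degeneration of $(x,y)\mapsto(\pm x,\pm y)$.
\end{prop}
\begin{proof}
By Proposition~\ref{split}, a degeneration which is not linearisable comes from a non-cyclic Abelian group acting faithfully on $\PP^1$. Such a group is conjugate to $x\mapsto\pm x^{\pm1}$. It has no fixed point on $\PP^1\times\PP^1$, so it is not linearisable \cite[Proposition A.2]{KS}.

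The conic $x^2+y^2=1$ is invariant by $(x,y)\mapsto(\pm x,\pm y)$, and the action on it is faithful. It is straight by Lemma~\ref{lines}, applied to the projection from one of its points. Lemma~\ref{cone} gives the degeneration.
\end{proof}

\begin{prop}
Let $\alpha,\beta$ be non-conjugate actions of rank $2$ of a finite group. If $\beta$ is a degeneration of $\alpha$, then $\beta$ is conjugate to an action by automorphisms of a minimal rational surface.
\end{prop}
\begin{proof}
Apply Lemma~\ref{ruled} to a model of $\alpha$. If $W$ is a point, then $E_v=\PP^2$. Otherwise $W$ is a rational curve. Its normal bundle extends to a $G$-vector bundle on $\PP^1$: take the sum of the translates of any extension. So $\beta$ is conjugate to an action on a Hirzebruch surface. If this surface is $\mathbb F_1$, contract its exceptional section.
\end{proof}

Blanc's exceptional group $\mathit{Cs}_{24}\cong\mathbb Z/2\mathbb Z\times\mathbb Z/4\mathbb Z$ is not conjugate to a group of automorphisms of a minimal surface \cite{Bl}. In the plane it is therefore a degeneration of no other class. By Theorem~\ref{T3}, it is a degeneration of a diagonal group in $\Bir(\PP^5)$.

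\end{document}
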